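\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Good divisors on extremal contractions]
{On good divisors on extremal contractions:\\
singularities away from an ample divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

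\begin{abstract}
Let $f\colon X\to Z$ be a contraction of positive relative dimension and
let $D$ be an $f$-ample prime divisor such that $-(K_X+D+B)$ is $f$-nef.
We prove that if the adjoint pair on $D$ is $\ep$-log canonical,
$0<\ep\le 1$, then every divisor over $X$ other than $D$ has log
discrepancy at least $\ep$, unless the general fiber of $f$ is a cone.
The dimension is arbitrary, and $(X,D+B)$ need not be log canonical.
We apply this to the extension of $\ep$-log canonical complements and to
the boundedness of varieties with a given type of ample divisor.
\end{abstract}

\maketitle

\section*{Introduction}

A standard way to study an extremal contraction is to find a good divisor
on it and to recover the total space from that divisor. For Mori conic
bundles over a smooth surface such divisors were sought in \cite{Pro}, and
the general elephant conjecture for germs with irreducible central fiber
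was later proved in \cite{MP}. In arbitrary dimension, log canonical
complements of bounded index were constructed in \cite{Bir1}, and the
preprint \cite{OAI} gives klt ones. The strongest form of the problem is
the following conjecture of Shokurov \cite{Sh}.

\begin{conjecture}\label{conj}
Let $X\to Z\ni o$ be a contraction such that $X$ is $\ep$-lc and $-K_X$ is
ample over $Z$. Then there is a complement over $o$, of index bounded in
terms of $\dim X$ and $\ep$, for which all exceptional divisors have log
discrepancy at least $\ep$.
\end{conjecture}

Complements are built by extending them from a divisor $D$, and one then
has to control the extension far from $D$. For log canonicity this is done
by the connectedness theorem of Shokurov and Koll\'ar \cite[17.4]{Ut}.
That theorem says nothing about divisors of small positive log
discrepancy. Here we show that they are controlled by $D$ as well, with
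the following exception.

\begin{definition}\label{cone}
Let $X$ be a normal projective variety and $D$ an ample $\QQ$-Cartier
prime divisor. We call $(X,D)$ a \emph{cone} if the algebra
$A=H^0(X\setminus D,\OOO_X)$ has a grading $A=\bigoplus_{j\ge0}A_j$ such
that
$$
H^0(X,\OOO_X(mD))=\bigoplus_{j\le m}A_j\qquad\text{for all } m\ge0 .
$$
Then $X=\Proj A[x]$ with $\deg x=1$, and $D=\{x=0\}$.
\end{definition}

The main result, Theorem~\ref{main}, says that unless the general fiber is
a cone, a bound $\ep\le1$ for the log discrepancies on $D$ holds with the
same constant on all of $X$. It has three consequences.
\begin{itemize}
\item $\ep$-lc complements extend from $D$ with no loss in $\ep$
(Corollary~\ref{lift}).
\item For $Z$ a point, the pairs $(X,D)$ which are not cones form a bounded
family (Corollary~\ref{bounded}).
\item A $\QQ$-Gorenstein variety with an ample divisor of Enriques or
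Calabi--Yau type is a cone or has canonical singularities
(Corollary~\ref{enriques}).
\end{itemize}
This falls short of Conjecture~\ref{conj}. We obtain the extension step for
a horizontal ample divisor, but we do not produce such a divisor, and the
conjecture is not proved here.

The closest earlier results concern log discrepancy zero: a log
Calabi--Yau pair with disconnected non-klt locus is birationally a
$\PP^1$-bundle with two sections, see \cite[Section~5]{KK} and
\cite[4.37]{Kol}. The idea of running a minimal model program which is
positive on one of the two pieces is taken from these works. We apply it
to a divisor of arbitrary positive coefficient, and we use the ampleness of
$D$ to identify $X$ up to isomorphism. Corollary~\ref{enriques} for
threefolds goes back to Cheltsov \cite{Ch}.

\section{Preliminary results}

We work over $\CC$, with quasi-projective varieties and $\QQ$-divisors.
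A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal
varieties with $f_*\OOO_X=\OOO_Z$. The log discrepancy of a prime divisor
$E$ over $X$ is denoted by $a(E;X,\Delta)$. A pair is \emph{$\ep$-lc} if
all prime divisors over it, exceptional or not, have log discrepancy at
least $\ep$. Thus $(X,0)$ is $1$-lc exactly when $X$ is canonical.

\subsection{}\label{adj}
We recall adjunction in codimension two \cite[16.6, 16.7, 17.6]{Ut}.
Let $Y$ be $\QQ$-factorial, let $S$ be a prime divisor with normalization
$S^\nu$, and let $\sum b_iG_i$ be an effective divisor not containing $S$.
Assume that all coefficients of $\Diff_{S^\nu}(\sum b_iG_i)$ are less than
$1$. Then $(Y,S+\sum b_iG_i)$ is plt at the generic point of every prime
divisor $P\subset S$, and the coefficient of $P$ in the different is
\begin{equation}\label{diff}
1-\frac1m+\frac1m\sum k_ib_i .
\end{equation}
Here $m\ge1$ and $k_i\ge0$ are integers, and $k_i\ge1$ if $P\subset G_i$.
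If $m=1$, then $Y$ is smooth at the generic point of $P$.

\subsection{}\label{setup}
The following assumptions are in force until the end of the proof of
Theorem~\ref{main}.
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $f\colon X\to Z$ is a contraction, $\dim X\ge2$ and $\dim Z<\dim X$.
\item $D$ is a normal prime divisor which is $\QQ$-Cartier and $f$-ample.
\item $\Delta=D+B$, where $B$ has coefficients in $[0,1]$ and does not
contain $D$, and $-(K_X+\Delta)$ is $\QQ$-Cartier and $f$-nef.
\item $(D,\Diff_D(B))$ is $\ep$-lc, where $0<\ep\le1$.
\end{enumerate}
By (i) and (ii) we have $f(D)=Z$. Put $a(E)=a(E;X,\Delta)$. We call a prime
divisor $E\ne D$ over $X$ \emph{bad} if $a(E)<\ep$.

If $Y$ is a normal birational model of $X$, projective over $Z$, we set
$$
\Delta_Y=\sum_{G\subset Y}(1-a(G))\,G ,
$$
and we write $D_Y$ for the proper transform of $D$.

\begin{lemma}\label{meet}
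Assume that $Y$ is $\QQ$-factorial, that $D$ is a divisor on $Y$, and that
$\Delta_Y\ge0$. Then the following hold.
\begin{enumerate}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\item Every bad divisor $G\subset Y$ is disjoint from $D_Y$.
\item If $\ep>1/2$, then $Y$ is smooth at all codimension one points of
$D_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a common log resolution $p\colon W\to X$, $q\colon W\to Y$ and write
$$
K_W+\Delta_W=p^*(K_X+\Delta),\qquad K_W+\Delta'_W=q^*(K_Y+\Delta_Y).
$$
The divisor $\Delta'_W-\Delta_W$ is $q$-exceptional, and it is $q$-nef by
\ref{setup}(iii). By the negativity lemma \cite[3.39]{KM} we get
$\Delta'_W\le\Delta_W$. Both sides contain $D_W$ with coefficient $1$, so
$$
(\Delta'_W-D_W)|_{D_W}\le(\Delta_W-D_W)|_{D_W}.
$$
The right-hand side is the crepant pull-back of $\Diff_D(B)$, so its
coefficients are at most $1-\ep$. The left-hand side pushes forward to
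$\Diff_{D_Y^\nu}(\Delta_Y-D_Y)$. Hence the coefficients of this different
are at most $1-\ep$, and \ref{adj} applies.

If $\ep>1/2$, then \eqref{diff} forces $m=1$, which proves (ii).

Now let $G\ne D_Y$ be a prime divisor meeting $D_Y$. Since $G$ is
$\QQ$-Cartier, $G\cap D_Y$ contains a prime divisor $P$ of $D_Y$. By
\eqref{diff},
$$
1-\ep\ \ge\ 1-\frac1m+\frac{1-a(G)}m\ =\ 1-\frac{a(G)}m .
$$
Thus $a(G)\ge m\ep\ge\ep$, which proves (i).
\end{proof}

\section{Reduction to a conic bundle}

In this section we assume that a bad divisor $E$ exists. After shrinking
$Z$ around a point of the image of $E$, we may assume that $Z$ is affine.

\begin{lemma}\label{start}
There are a projective birational morphism $\pi\colon Y_0\to X$ and an
effective divisor $N\ne0$ on $Y_0$ with the following properties.
\begin{enumerate}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\item $Y_0$ is $\QQ$-factorial and $\Delta_{Y_0}-N\ge0$. The pair
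$(Y_0,\Delta_{Y_0}-N)$ is plt with reduced part $D_{Y_0}$.
\item All components of $N$ are bad, and every $\pi$-exceptional divisor is
a component of $N$.
\item $\pi^*D=D_{Y_0}$.
\end{enumerate}
If $(X,\Delta)$ is plt, one can take $\Supp N=E$.
\end{lemma}

\begin{proof}
Suppose that $(X,\Delta)$ is plt. For small $\eta>0$ the pair
$(X,\Delta-\eta D)$ is klt, and $E$ has log discrepancy less than $1$ for
it. By \cite[1.4.3]{BCHM} there is a $\QQ$-factorial model $Y_0\to X$ which
contains $E$ and has no exceptional divisor other than possibly $E$. Put
$N=(1-a(E))E$.

If $(X,\Delta)$ is not plt, take a dlt modification $Y_0\to X$
\cite[Theorem~10.4]{Fuj}. Thus $Y_0$ is $\QQ$-factorial, every exceptional
divisor has $a\le0$, and the pair becomes dlt when the coefficients of
$\Delta_{Y_0}$ are truncated at $1$. Put
$$
N=\sum\bigl(\tfrac12-a(G)\bigr)G,
$$
where $G$ runs over the prime divisors on $Y_0$ with $G\ne D_{Y_0}$ and
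$a(G)\le0$. The sum is not empty, since otherwise $(Y_0,\Delta_{Y_0})$, and
so $(X,\Delta)$, would be plt.

In both cases (i) and (ii) hold. For $x\in D$ the fiber $\pi^{-1}(x)$ is
connected, meets $D_{Y_0}$, and lies in
$\Supp\pi^*D\subset D_{Y_0}\cup\Supp N$. This union is disjoint by
Lemma~\ref{meet}. Hence $\pi^{-1}(x)\subset D_{Y_0}$, which gives (iii).
\end{proof}

\begin{proposition}\label{mmp}
There are a birational contraction $Y_0\dashrightarrow Y$ over $Z$ with $Y$
$\QQ$-factorial, a contraction $g\colon Y\to T$ over $Z$ with
$\rho(Y/T)=1$, and a component $G$ of $N$ which is a divisor on $Y$, such
that the following hold.
\begin{enumerate}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\item The map $Y_0\dashrightarrow Y$ is an isomorphism between
neighborhoods of $D_{Y_0}$ and $D_Y$.
\item The divisors $G$ and $D_Y$ are disjoint and $g$-ample.
\item All fibers of $g$ are one-dimensional, a general fiber $\ell$ is
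$\PP^1$, and $D_Y\to T$ is an isomorphism.
\item $(1-a(G))\,(G\cdot\ell)\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The divisor $-(K_X+\Delta)+\frac12D$ is $f$-ample. Let $H$ be a general
effective divisor which is $\QQ$-linearly equivalent to its pull-back to
$Y_0$, and put
$$
\Theta=\Delta_{Y_0}-N-\tfrac12D_{Y_0}+H .
$$
Then $(Y_0,\Theta)$ is klt and $\Theta$ is big over $Z$. By
Lemma~\ref{start}(iii),
$$
K_{Y_0}+\Theta\sim_\QQ-N .
$$
By \cite{BCHM}, the $(K_{Y_0}+\Theta)$-program over $Z$ with scaling of an
ample divisor terminates:
$$
Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_s=Y .
$$
Let $N_j$ and $D_j$ be the transforms of $N$ and $D$ on $Y_j$. Every
$\Delta_{Y_j}$ is effective, so Lemma~\ref{meet} applies to $Y_j$ as long
as $D$ has not been contracted.

We claim that every step is an isomorphism near $D_j$. Let
$h\colon Y_j\to V$ be the contraction of the extremal ray $R$. Since
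$N_j\cdot R>0$, some component $G_j$ of $N_j$ satisfies $G_j\cdot R>0$.
This divisor is not contracted, and it meets every contracted curve. It is
disjoint from $D_j$, so $D_j$ is not contracted either.

Suppose that a positive-dimensional fiber $h^{-1}(v)$ meets $D_j$. If $h$
is divisorial, then $v\in G_{j+1}\cap D_{j+1}$. If $h$ is small, then
$-G_{j+1}$ is ample over $V$ and the image of $G_{j+1}$ contains $v$.
Hence $G_{j+1}$ contains the whole fiber of $Y_{j+1}\to V$ over $v$, and
this fiber meets $D_{j+1}$. Both cases contradict Lemma~\ref{meet}. This
proves the claim and (i). It also shows that $N_s\ne0$.

Suppose that $-N_s$ is nef over $Z$. Then $\Supp N_s$ contains every fiber
of $Y\to Z$ that it meets. Such a fiber meets $D_Y$, because $D_Y$ maps
onto $Z$. This again contradicts Lemma~\ref{meet}. So the program ends with
a Mori fiber space $g\colon Y\to T$, and some component $G$ of $N_s$ is
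$g$-ample.

Since $G\cap D_Y=\emptyset$, the morphism $D_Y\to T$ is finite. Therefore
$\dim T=\dim Y-1$, the divisor $D_Y$ dominates $T$, and $\ell\simeq\PP^1$.
As $\rho(Y/T)=1$, the divisor $D_Y$ is $g$-ample. It meets each fiber in a
finite set, so all fibers are one-dimensional.

Let $p$, $q$ be as in Lemma~\ref{meet}. A general fiber $\ell$ avoids any
given subset of codimension two in $Y$, so $q$ is an isomorphism near
$\ell$. Hence
\begin{equation}\label{degree}
-2+\Delta_Y\cdot\ell=p^*(K_X+\Delta)\cdot\ell\le0 .
\end{equation}
In particular $D_Y\cdot\ell+(1-a(G))(G\cdot\ell)\le2$. The second term is
positive, because $a(G)<\ep\le1$. So $D_Y\cdot\ell=1$, and (iv) follows.
Finally, $D_Y\to T$ is finite and birational and $T$ is normal, so it is an
isomorphism.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $f\colon X\to Z$ be a contraction with $\dim X\ge2$ and
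$\dim Z<\dim X$. Let $D$ be a normal, $\QQ$-Cartier, $f$-ample prime
divisor, and let $B$ be a boundary not containing $D$ such that
$-(K_X+D+B)$ is $\QQ$-Cartier and $f$-nef. Assume that $(D,\Diff_D(B))$ is
$\ep$-lc, where $0<\ep\le1$. Then at least one of the following holds.
\begin{enumerate}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\item $a(E;X,D+B)\ge\ep$ for every prime divisor $E\ne D$ over $X$.
\item For general $z\in Z$ the pair $(X_z,D_z)$ is a cone.
\end{enumerate}
Moreover, suppose that $X$ is klt, $B=0$, and $-(K_X+D)\equiv\lambda D$
over $Z$. Then \textup{(i)} holds unless $0<\lambda<\ep$.
\end{theorem}

In the next two lemmas $Z$ is a point, a bad divisor exists, and the
notation is that of Proposition~\ref{mmp}.

\begin{lemma}\label{section}
We have $G\cdot\ell=1$.
\end{lemma}

\begin{proof}
Suppose that $k=G\cdot\ell\ge2$. Then $a(G)\ge1/2$ by
Proposition~\ref{mmp}(iv), so $\ep>1/2$. By Lemma~\ref{meet}(ii), $Y$ is
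smooth at the codimension one points of $D_Y\simeq T$.

Let $C\subset T$ be a general complete intersection curve, with $C=T$ if
$\dim T=1$. Put $S=g^{-1}(C)$ and $D_C=D_Y\cap S$. The surface $S$ is
normal. The varieties $Y$ and $T$ are smooth along $D_C$ and $C$
respectively, and $D_Y$ is a section of $g$. Hence $g$ is smooth along
$D_C$, and $D_C$ is a Cartier divisor on $S$.

This divisor is ample over $C$ and has degree $1$ on the fibers. So every
fiber of $S\to C$ is irreducible and reduced. These fibers have arithmetic
genus $0$, so $S\to C$ is a $\PP^1$-bundle.

By Lemma~\ref{start}(iii) and Proposition~\ref{mmp}(i), the restriction
$D_Y|_{D_Y}$ is the pull-back of the ample divisor $D|_D$ under a
birational morphism. Thus it is nef and big, and $D_C^2>0$ on $S$. The
curve $G\cap S$ is disjoint from $D_C$. By the Hodge index theorem, each of
its components has negative self-intersection.

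In characteristic zero a $\PP^1$-bundle over a curve contains at most one
negative curve, and that curve is a section \cite[V.2.20, V.2.21]{Ha}. But
$G\cap S$ meets a general fiber in $k\ge2$ distinct points, a
contradiction.
\end{proof}

\begin{lemma}\label{graded}
The pair $(X,D)$ is a cone.
\end{lemma}

\begin{proof}
By Lemma~\ref{start}(iii) and Proposition~\ref{mmp}(i) we have
$p^*D=q^*D_Y$. Therefore, inside the function field,
$$
H^0(X,\OOO_X(mD))=H^0(Y,\OOO_Y(mD_Y))\qquad\text{for all } m\ge0 .
$$

Put $K=\CC(T)$. By Lemma~\ref{section}, the divisors $G$ and $D_Y$ define
two rational points of the generic fiber $\PP^1_K$. Choose a coordinate $y$
with a zero on $G$ and a pole on $D_Y$. Then $H^0(Y,\OOO_Y(mD_Y))$ consists
of the polynomials $\sum_{j\le m}c_jy^j\in K[y]$ which have non-negative
order along every $g$-vertical prime divisor $F$. It is therefore enough to
prove that
\begin{equation}\label{gauss}
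\ord_F\Bigl(\sum c_jy^j\Bigr)=\min_j\,\ord_F(c_jy^j)
\end{equation}
for each such $F$. Indeed, then $A_j=A\cap Ky^j$ is a grading as in
Definition~\ref{cone}.

The fibers of $g$ are one-dimensional, so $P=g(F)$ is a prime divisor.
Since $F\cdot\ell=0$ and $\rho(Y/T)=1$, the divisor $F$ is numerically
trivial over $T$. Hence $F=g^{-1}(P)$ as a set.

Let $e$ be the least positive integer with $e\ord_F(y)\in\ord_F(K^*)$.
Choose $c\in K^*$ such that $u=cy^e$ has order $0$ along $F$. Over a
neighborhood of the generic point of $P$, the divisor of $u$ is
$e(G-D_Y)$. As $G$ and $D_Y$ are disjoint, $u$ defines a morphism to
$\PP^1$ there. On the generic fiber of $F\to P$ it takes both values $0$
and $\infty$. So the residue $\bar u\in\CC(F)$ is transcendental over
$\CC(P)$.

Now consider the terms $c_jy^j$ of least order in a non-zero polynomial.
Their exponents are congruent modulo $e$. Divide their sum by the term with
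the smallest exponent. The result is a polynomial in $u$ whose non-zero
coefficients are units of $\OOO_{T,P}$. Its residue is not zero, because
$\bar u$ is transcendental. This proves \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that (i) fails, and apply Proposition~\ref{mmp}. The bad divisor $G$
dominates $T$, hence $Z$.

If $\dim X-\dim Z=1$, then $T\to Z$ is birational. So $X_z\simeq\ell$ and
$D_z$ is a single point. This pair is a cone.

Let $\dim X-\dim Z\ge2$. For general $z$ the divisor $D_z$ is normal and
ample, so it is connected and prime. Apply generic smoothness to a log
resolution containing $G$. It shows that $(X_z,D_z+B_z)$ satisfies
\ref{setup} over a point, with the same $\ep$, and has a bad divisor. By
Lemma~\ref{graded}, $(X_z,D_z)$ is a cone.

It remains to prove the last statement, still assuming that (i) fails. The
pair $(X,D)$ is plt near $D$ by inversion of adjunction \cite[5.50]{KM},
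and it is klt elsewhere. Since $B=0$, the bad divisor $G$ is exceptional
over $X$. It dominates $Z$, so $\dim X-\dim Z\ge2$. As above, we may pass
to a general fiber and assume that $Z$ is a point.

Start from a bad divisor $E$ and take $\Supp N=E$ in Lemma~\ref{start}.
Then $G=E$ and $\Delta_Y=D_Y+(1-a(E))E$. By Lemma~\ref{section} and
\eqref{degree},
$$
-2+1+(1-a(E))=-\lambda\,p^*D\cdot\ell=-\lambda .
$$
Thus $\lambda=a(E)$, and $0<a(E)<\ep$.
\end{proof}

\begin{remark}
Alternative (ii) cannot be dropped. Let $X=\PP(1,1,r)$ with $r\ge3$, and
let $D\in|\OOO(r)|$ be general. Then $\ep=1$, while the blow-up of the
vertex has log discrepancy $\lambda=2/r$.

The bound in (i) can be attained away from $D$. A cubic surface with one
node and a smooth hyperplane section is not a cone, and it has a divisor of
log discrepancy $1=\ep$ over the node.
\end{remark}

We now give the applications. Recall that a (monotone) \emph{$n$-complement}
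of a pair $(X,\Delta)$ over $o\in Z$ is a divisor $\Delta^+\ge\Delta$ such
that $(X,\Delta^+)$ is log canonical and $n(K_X+\Delta^+)\sim0$ over a
neighborhood of $o$.

\begin{corollary}\label{lift}
Let $f\colon X\to Z\ni o$ be a contraction with $\dim X\ge2$ and
$\dim Z<\dim X$, and let $(X,D)$ be a plt pair with $D$ prime. Assume that
$D$ and $-(K_X+D)$ are $f$-ample and that the general fiber is not a cone.
Then every $\ep$-lc $n$-complement of $(D,\Diff_D(0))$ over $o$, where
$0<\ep\le1$, extends to an $n$-complement $D+B$ of $(X,D)$ such that
$$
a(E;X,D+B)\ge\ep
$$
for all $E\ne D$ over a neighborhood of $o$.
\end{corollary}

\begin{proof}
The pair $(X,D)$ is plt and $-(K_X+D)$ is nef and big over $Z$. So by
\cite[Proposition~4.4.1]{Lect} there is an $n$-complement $D+B$ for which
$\Diff_D(B)$ is the given complement. Shrink $Z$ and apply
Theorem~\ref{main} to $(X,D+B)$.
\end{proof}

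\begin{corollary}\label{bounded}
Fix $d\ge2$ and $0<\ep\le1$. Consider the pairs $(X,D)$ of dimension $d$
which satisfy the assumptions of Theorem~\textup{\ref{main}} for some $B$,
with $Z$ a point. Those which are not cones form a log bounded family.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} the pair $(X,\frac12D+B)$ is
$\min(\ep,\frac12)$-lc, and $-(K_X+\frac12D+B)$ is ample. By
\cite[Theorem~1.1]{Bir2} such varieties $X$ form a bounded family. Let $H$
be a very ample divisor on $X$ with $H^d$ bounded. Adjunction on a general
curve section gives
$$
D\cdot H^{d-1}\le-K_X\cdot H^{d-1}\le(d-1)H^d+2 .
$$
So the degree of $D$ is bounded as well.
\end{proof}

\begin{corollary}\label{enriques}
Let $X$ be a normal projective $\QQ$-Gorenstein variety of dimension
$d\ge3$. Let $D\subset X$ be an ample Cartier divisor with canonical
singularities and $K_D\equiv0$. Then either $(X,D)$ is a cone, or $X$ is a
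Fano variety with canonical singularities.
\end{corollary}

\begin{proof}
The divisor $D$ is normal and connected, hence prime. It is Cartier, so
$\Diff_D(0)=0$. Put $L=K_X+D$. Since $L|_D\equiv0$ and $d\ge3$, we have
$$
L\cdot D^{d-1}=L^2\cdot D^{d-2}=0 .
$$
By the Hodge index theorem $L\equiv0$, so $-K_X$ is ample. Apply
Theorem~\ref{main} with $\ep=1$. If $(X,D)$ is not a cone, then
$a(E;X,0)\ge a(E;X,D)\ge1$ for every exceptional divisor $E$.
\end{proof}

\end{document}
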